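\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Local central limit theorem for triangle counts in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the number of triangles in a random graph with independent edges. Ara\'ujo and Mattos proved a local central limit theorem for $X$ when all edges have the same probability $p\in(4n^{-1/2},1/2)$. We allow arbitrary edge probabilities bounded away from $1$. Let $\mu$ and $\sigma^2$ be the mean and variance of $X$, and let $\Delta$ be a weighted average of one plus the expected codegrees. If $\mu\ge\Delta^2$, then
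\[
\sup_{k\in\mathbb Z}\Big|\sigma\,\PP(X=k)-\frac1{\sqrt{2\pi}}e^{-(k-\mu)^2/2\sigma^2}\Big|\le C\Big(\frac\Delta\sigma+e^{-c\mu/\Delta^2}\Big),
\]
and the same bound holds in the $\ell_1$-distance. Neither term can be dropped. In particular, a uniformly random subgraph of any $n$-vertex graph with $\omega(n^2)$ triangles satisfies a local central limit theorem, and the order $n^2$ is best possible. The result extends to hypergraphs with bounded expected codegrees. For regular hypergraphs our condition is also necessary, which determines when the local theorem holds for arithmetic progressions in sparse random sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the number of triangles in the Erd\H os--R\'enyi random graph $G(n,p)$, and write $\mu=\E X$ and $\sigma^2=\Var X$. By a theorem of Ruci\'nski~\cite{Ruc}, $X$ is asymptotically normal exactly when $np\to\infty$ and $n^2(1-p)\to\infty$. Barbour, Karo\'nski and Ruci\'nski~\cite{BKR} made this quantitative. A finer question is whether each single value of $X$ has the probability suggested by the normal density $\N(x)=e^{-x^2/2}/\sqrt{2\pi}$. We measure this by
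\[
\Err_\infty=\sup_{k\in\mathbb Z}\Big|\sigma\,\PP(X=k)-\N\Big(\frac{k-\mu}\sigma\Big)\Big|,
\qquad
\Err_1=\sum_{k\in\mathbb Z}\Big|\PP(X=k)-\frac1\sigma\N\Big(\frac{k-\mu}\sigma\Big)\Big|,
\]
and say that a \emph{local central limit theorem} holds if $\Err_\infty\to0$.

Such a theorem was proved by Gilmer and Kopparty~\cite{GK} for constant $p$, and by R\"ollin and Ross~\cite{RR} for $n^{-1}\ll p=O(n^{-1/2})$. The densities in between were treated by Ara\'ujo and Mattos~\cite{AM}. They showed that $\Err_\infty$ and $\Err_1$ are $O(n^{-1/2+\eps}p^{1/2})$ for every $\eps>0$ and $p\in(4n^{-1/2},1/2)$. For constant $p$, the theorem was extended to cliques by Berkowitz~\cite{B1,B2} and to all connected graphs by Sah and Sawhney~\cite{SS}. Recently, Cohen Antonir, Hoshen and Zhukovskii~\cite{CHZ} proved it for cliques at every density from the appearance threshold up to $1/2$.

All of these results assume that every pair of vertices is equally likely to be an edge. We remove this assumption. Let $G$ be a random graph on a finite vertex set in which each pair $e$ is present independently with its own probability $p_e$. This includes stochastic block models, graphs with given expected degrees, and percolation on an arbitrary graph. For $e=uv$, let $d_e=\sum_{w\ne u,v}p_{uw}p_{vw}$ be the expected codegree of $e$, and put
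\begin{equation}\label{eq:Delta}
\Delta=\frac{\sum_e p_ed_e(1+d_e)^2}{\sum_e p_ed_e(1+d_e)}.
\end{equation}
Thus $1\le\Delta\le1+\max_e d_e$. The denominator has the order of $\sigma^2$, and $\Delta/\sigma$ plays the part of the Lyapunov ratio.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $C,c>0$ with the following property. Let $X$ be the number of triangles in a random graph with independent edges and $p_e\le1-\eps$ for all $e$. If $\mu\ge\Delta^2$, then
\[
\Err_\infty\le C\Big(\frac\Delta\sigma+e^{-c\mu/\Delta^2}\Big).
\]
\end{theorem}

The number of vertices does not appear, and no regularity is assumed. Since $\sigma^2=\Omega(\mu)$, the local theorem holds whenever $\mu\gg\Delta^2$. Nothing is lost in passing to the $\ell_1$-distance.

\begin{theorem}\label{thm:l1}
Under the assumptions of Theorem~\ref{thm:main}, we have $\Err_1\le C(\Delta/\sigma+e^{-c\mu/\Delta^2})$.
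\end{theorem}

Theorem~\ref{thm:main} also gives the optimal anti-concentration bound $\max_k\PP(X=k)=O(1/\sigma)$ whenever $\mu\ge\Delta^2$. We record two special cases.

\begin{corollary}\label{cor:graphs}
Fix $\eps>0$ and let $p\le1-\eps$.
\begin{enumerate}
\item For $G(n,p)$ with $np\to\infty$, both $\Err_\infty$ and $\Err_1$ are $O\big((np)^{-3/2}+n^{-1}p^{-1/2}\big)$.
\item Let $\Gamma$ be any graph with $n$ vertices and $\tau\gg p^{-3}+n^2p$ triangles, and keep each edge of $\Gamma$ independently with probability $p$. Then the number of remaining triangles satisfies a local central limit theorem.
\end{enumerate}
\end{corollary}

Part (1) improves the error term of~\cite{AM} by a factor $n^{1/2+\eps}p$. It also removes the factors $n^\eps$ and the logarithms from the bounds on $\Err_\infty$ given for triangles in~\cite{CHZ}. We know of no earlier result of the kind in part (2), even for $p=1/2$.

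The term $\Delta/\sigma$ has the right order already for disjoint triangles, where $X$ is binomial. The exponential term is needed as well.

\begin{proposition}\label{prop:books}
Let $\Gamma$ consist of $m$ disjoint edges, completely joined to an independent set of size $n$. Keep each edge with probability $p\le1/2$. If $m\ge np$ and $np^2$ exceeds an absolute constant, then $\mu/\Delta^2=\Theta(m/(np))$ and $\Err_1\ge e^{-C\mu/\Delta^2}$. If $np^2\to\infty$ and $np\le m=O(np)$, then $X$ is asymptotically normal but the local central limit theorem fails.
\end{proposition}

For $m=\lceil np\rceil$ this graph has $\Theta(n)$ vertices and $\Theta(n^2p)$ triangles, so the term $n^2p$ in Corollary~\ref{cor:graphs}(2) cannot be lowered. The term $p^{-3}$ only says that $\mu\to\infty$.

Our proof uses little about triangles beyond the fact that two edges lie in at most one of them. Let $\HH$ be an $r$-uniform hypergraph on a finite set $V$, and let $(x_v)_{v\in V}$ be independent Bernoulli variables with means $p_v$. For $S\subseteq V$ write $x_S=\prod_{v\in S}x_v$ and $p_S=\prod_{v\in S}p_v$. Put
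\[
X=\sum_{T\in\HH}x_T,\qquad d_S=\sum_{T\in\HH,\ T\supseteq S}p_{T\setminus S},\qquad d_v=d_{\{v\}},
\]
and define $\Delta$ by~\eqref{eq:Delta}, with the sums taken over $v\in V$.

\begin{theorem}\label{thm:hyper}
For all $r\ge3$, $\ell\ge1$ and $\eps>0$ there are $C,c>0$ with the following property. Suppose that
\begin{equation}\label{eq:hyp}
p_v\le1-\eps\ \text{ for all }v,\qquad d_S\le\ell\ \text{ for all $S$ with }|S|\ge2.
\end{equation}
If $\mu\ge\Delta^2$, then $\Err_\infty+\Err_1\le C(\Delta/\sigma+e^{-c\mu/\Delta^2})$.
\end{theorem}

When all expected degrees agree, this criterion is exact.

\begin{theorem}\label{thm:regular}
Consider a sequence of $r$-uniform hypergraphs satisfying~\eqref{eq:hyp}, with $r\ge3$, $\ell$ and $\eps$ fixed. Suppose that $\mu\to\infty$ and that $d_v=d$ for all $v$. Then the local central limit theorem holds if and only if $\mu/d^2\to\infty$.
\end{theorem}

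Berkowitz, Sah and Sawhney~\cite{BSS} discovered that the local theorem fails for arithmetic progressions in a random subset of $\mathbb Z/n\mathbb Z$ of constant density. The true local law in that case was found in~\cite{SS}. Theorem~\ref{thm:regular} shows that the failure disappears as soon as the density tends to zero.

\begin{corollary}\label{cor:AP}
Fix $r\ge3$ and $\eps>0$. Let $n$ be prime and $n^{-2/r}\ll p\le1-\eps$. The number of $r$-element arithmetic progressions in a $p$-random subset of $\mathbb Z/n\mathbb Z$ satisfies a local central limit theorem if and only if $p\to0$.
\end{corollary}

Two questions are left open. We do not give a necessary and sufficient condition when the expected degrees differ. We also do not treat probabilities tending to $1$. Allowing $p_e=1$ in Theorem~\ref{thm:main} would include the case $r=2$ of Theorem~\ref{thm:hyper}, as one sees by joining a new vertex at random to a fixed graph. Our argument does not reach that case.

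As in~\cite{AM,B1,B2,CHZ,GK,SS}, we work with the characteristic function, and we take several ideas from earlier work. The use of decoupling for subgraph counts comes from these papers. Separating a linear part and expanding the remainder in a Taylor series is due to Berkowitz~\cite{B1,B2}. The obstruction behind Proposition~\ref{prop:books} and Theorem~\ref{thm:regular} is the one identified in~\cite{BSS}. Near the origin we use the Stein--Tikhomirov method~\cite{Tik} with a local expansion in the spirit of~\cite{BKR}, and we put a smoothing estimate into its error terms as R\"ollin~\cite{Rol} does. The triangle inequality argument in Lemma~\ref{lem:theta} is in the spirit of Hal\'asz~\cite{Hal}.

In Section~\ref{sec:overview} we deduce the upper bounds from two technical theorems and outline their proofs. Section~\ref{sec:tools} collects the tools. The technical theorems are proved in Sections~\ref{sec:stein}--\ref{sec:linear}, and the lower bounds in Section~\ref{sec:sharp}.

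\section{Proof of the main results and overview}\label{sec:overview}

From now on we assume~\eqref{eq:hyp}. The letters $T,T',T''$ denote edges of $\HH$. The positive constants $C$ and $c$, and all implied constants, depend only on $r$, $\ell$ and $\eps$ unless we say otherwise. They may change from line to line.

Let $M_j=\sum_vp_vd_v(1+d_v)^{j-1}$, so that $M_1=r\mu$ and $M_3=\Delta M_2$. With $\xi_v=x_v-p_v$ and $\xi_S=\prod_{v\in S}\xi_v$, we have the orthogonal decomposition
\begin{equation}\label{eq:decomp}
X-\mu=\sum_vd_v\xi_v+Y,\qquad Y=\sum_{|S|\ge2}d_S\xi_S.
\end{equation}
Since $d_T=1$ for every edge $T$, and $\sum_Sd_Sp_S=2^r\mu$, we have $\eps^r\mu\le\Var Y\le2^r\ell\mu$. Together with the inequality $M_2^2\le M_1M_3$, this gives
\begin{equation}\label{eq:var}
c\mu\le\sigma^2=\Theta(M_2),\qquad M_2\le r\mu\Delta.
\end{equation}
Until the end of Section~\ref{sec:linear} we assume that $K:=\mu/\Delta^2\ge1$. Then $\sigma^2\le C\mu^{3/2}$ and $\mu/\Delta\ge\sqrt\mu$. If $\mu$ is bounded, then $\sigma=\Theta(1)$ and Theorem~\ref{thm:hyper} is trivial. So we also assume that $\mu$ exceeds a suitable constant.

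Let $\psi(t)=\E e^{it(X-\mu)}$. We will need to control $X$ after a few variables have been fixed. A \emph{local modification} of $X$ is a polynomial
\[
f=\sum_{T\in\HH}c_T\,x_{T\setminus W},
\]
where $|W|\le3r$, all $c_T$ lie in $[0,1]$, and $c_T=1$ whenever $T\cap W=\emptyset$. In particular, $X$ is a local modification of itself. We write $\psi_f(t)=\E e^{itf}$.

The first technical theorem is proved in Section~\ref{sec:stein}.

\begin{theorem}\label{thm:stein}
For every real $t$,
\[
|\psi'(t)+\sigma^2t\psi(t)|\le C\sigma^2\Delta\,t^2\sup_f|\psi_f(t)|,
\]
where the supremum is over all local modifications of $X$.
\end{theorem}

The second is the core of the paper, and is proved in Sections~\ref{sec:decoupling} and~\ref{sec:linear}.

\begin{theorem}\label{thm:smooth}
Every local modification $f$ of $X$ satisfies the following.
\begin{enumerate}
\item If $|t|\le1/\Delta$, then $|\psi_f(t)|\le C(1+\sigma|t|)^{-4}$.
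\item If $1/\Delta\le|t|\le\pi$, then $|\psi_f(t)|\le Ce^{-cK}$. Moreover, $\int_{1/\Delta}^\pi|\psi_f(t)|\,dt\le Ce^{-cK}/\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\delta(t)=\psi(t)-e^{-\sigma^2t^2/2}$. For $|t|\le1/\Delta$, Theorems~\ref{thm:stein} and~\ref{thm:smooth}(1) give $|\delta'(t)+\sigma^2t\delta(t)|\le C\Delta(1+\sigma|t|)^{-2}$. As $\delta(0)=0$, it follows that
\[
|\delta(t)|\le C\Delta\int_0^{|t|}e^{-\sigma^2(t^2-u^2)/2}(1+\sigma u)^{-2}\,du.
\]
Splitting the integral at $u=|t|/2$, we obtain
\begin{equation}\label{eq:delta}
|\delta(t)|\le\frac{C\Delta}{\sigma}(1+\sigma|t|)^{-3},\qquad|\delta'(t)|\le C\Delta(1+\sigma|t|)^{-2}\qquad(|t|\le1/\Delta).
\end{equation}
By Fourier inversion,
\[
\Err_\infty\le\sigma\int_0^{1/\Delta}|\delta(t)|\,dt+\sigma\int_{1/\Delta}^\pi|\psi(t)|\,dt+\sigma\int_{1/\Delta}^\infty e^{-\sigma^2t^2/2}\,dt.
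\]
The first term is $O(\Delta/\sigma)$ by~\eqref{eq:delta}. The second is $O(e^{-cK})$ by Theorem~\ref{thm:smooth}(2), and so is the third, since $\sigma^2/\Delta^2\ge cK$.

To bound $\Err_1$, let $a_k=\PP(X=k)-\sigma^{-1}\N((k-\mu)/\sigma)$ and $\hat a(t)=\sum_ka_ke^{it(k-\mu)}$. By Poisson summation,
\begin{equation}\label{eq:poisson}
|\hat a(t)-\delta(t)|+|\hat a'(t)-\delta'(t)|\le Ce^{-\sigma^2}\qquad(|t|\le\pi).
\end{equation}
The Cauchy--Schwarz inequality and Parseval's identity now give
\[
\Err_1^2\le C\sum_k\Big(\sigma+\frac{(k-\mu)^2}\sigma\Big)a_k^2\le C\int_0^\pi\Big(\sigma|\delta(t)|^2+\frac{|\delta'(t)|^2}\sigma\Big)dt+Ce^{-\sigma^2}.
\]
By~\eqref{eq:delta}, the interval $[0,1/\Delta]$ contributes $O(\Delta^2/\sigma^2)$. On $[1/\Delta,\pi]$ we bound the two terms of $\delta$ separately. The Gaussian term contributes $O(e^{-cK})$, and $\sigma\int_{1/\Delta}^\pi|\psi|^2=O(e^{-cK})$. Finally, we have $|\psi'|\le\sigma$ and $|\psi''|\le\sigma^2$, so integration by parts yields
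\[
\int_{1/\Delta}^\pi|\psi'|^2\le2\sigma\max_{[1/\Delta,\pi]}|\psi|+\sigma^2\int_{1/\Delta}^\pi|\psi|\le C\sigma e^{-cK}.
\]
Hence $\Err_1^2\le C(\Delta^2/\sigma^2+e^{-cK})$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:l1} and of Corollary~\ref{cor:graphs}]
Let $V$ be the set of pairs of vertices, and let $\HH$ consist of the edge sets of triangles. Then~\eqref{eq:hyp} holds with $r=3$ and $\ell=1$, which proves the two theorems.

For $G(n,p)$ we have $\Delta=1+(n-2)p^2$ and $\sigma^2=\Theta(\mu\Delta)$. So $\Delta/\sigma$ has the order stated in part (1). Also $K=\Theta(\min\{n^3p^3,n/p\})$, so $e^{-cK}=O(\Delta/\sigma)$. In part (2) we have $\mu=\tau p^3$ and $\Delta\le1+np^2$. Thus $K\to\infty$, and $\Delta/\sigma=O(K^{-1/2})$ tends to zero.
\end{proof}

\subsection{Proof overview}
The two parts of~\eqref{eq:decomp} smooth $X$ on different scales. The linear part spreads $X$ over an interval of length $\sigma$, but it moves in steps of size about $\Delta$. Its characteristic function may therefore return to modulus $1$ at frequencies of order $1/\Delta,2/\Delta,\dots$. The nonlinear part $Y$ has standard deviation of order $\sqrt\mu$, and it can damp these peaks when $\sqrt\mu\gg\Delta$.

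We estimate the height and the width of the peaks separately. In Section~\ref{sec:decoupling} we use decoupling to show that $|\psi_f(t)|\le\exp(-cK\sqrt j\,)$ near $t=j/\Delta$, apart from a very small error. Decoupling destroys the linear part, so it cannot see the scale $\sigma$. In Section~\ref{sec:linear} we use the linear part to show that each interval of length $1/\Delta$ contains essentially one peak, whose width is $1/\sigma$ up to a factor polynomial in $j$ and $K$. Multiplying heights by widths and summing over $j$ gives $e^{-cK}/\sigma$.

Both estimates are proved for uniform bits, where hypercontractivity is available. We pass to arbitrary probabilities by a random restriction. This is how we avoid the moment computations that very small or very unequal $p_v$ would otherwise require.

\section{Toolbox}\label{sec:tools}

The hypothesis on codegrees will mostly be used in the following form. If $A\subseteq V$ and $v\in A$, then grouping the edges $T$ according to $T\cap A$ gives
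\begin{equation}\label{eq:count}
\sum_{T:\,T\cap A=\{v\}}p_{T\setminus A}\le d_v,\qquad\sum_{T:\,|T\cap A|\ge2}p_{T\setminus A}\le2^{|A|}\ell.
\end{equation}
We write $T\sim T'$ if $T\cap T'\ne\emptyset$, and we put $n_T=\sum_{v\in T}(1+d_v)$. Then
\begin{equation}\label{eq:nT}
\sum_{T'\sim T}p_{T'\setminus T}\le Cn_T,\qquad\sum_Tp_Tn_T=M_2,\qquad\sum_Tp_Tn_T^2\le rM_3.
\end{equation}

By \emph{uniform bits} we mean independent uniform variables in $\{0,1\}$. For the next inequality, see~\cite[Theorem 9.21]{OD}.

\begin{theorem}[Hypercontractivity]\label{thm:hyp}
If $P$ is a real polynomial of degree at most $r$ in uniform bits and $q\ge2$, then $\|P\|_q\le(q-1)^{r/2}\|P\|_2$.
\end{theorem}

Taking $q=4$ and applying the Paley--Zygmund and Markov inequalities to $P^2$, we get
\begin{equation}\label{eq:PZ}
\PP\big(\tfrac12\E P^2\le P^2\le8\cdot9^r\,\E P^2\big)\ge\tfrac18\,9^{-r}.
\end{equation}

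We also need a form of H\"older's inequality due to Finner~\cite{Fin}.

\begin{theorem}[Finner's inequality]\label{thm:finner}
Let $F_1,\dots,F_m$ be nonnegative functions of a family of independent random variables. If each variable appears in at most $k$ of the functions, then $\E\prod_iF_i\le\prod_i(\E F_i^k)^{1/k}$.
\end{theorem}

The last tool is a special case of the lower tail bound of McDiarmid and Reed~\cite{MR} for self-bounding functions. With $a=1$ it applies to sums of independent variables taking values in $[0,D]$.

\begin{theorem}\label{thm:MR}
Let $Z\ge0$ be a function of finitely many independent random variables, and let $Z_i$ be its infimum over the $i$th variable. Suppose that $Z-Z_i\le D$ for all $i$, and that $\sum_i(Z-Z_i)\le aZ$ for some $a\ge1$. Then
\[
\PP(Z\le\E Z/2)\le\exp\big(-\E Z/(10aD)\big).
\]
\end{theorem}

\section{Stein's method}\label{sec:stein}

We arrange the usual local expansion so that every error term keeps a factor $\psi_f(t)$.

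\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Let $\Psi=\sup_f|\psi_f(t)|$. We use the following observation twice. Suppose that $x'$ agrees with $x$ outside a set $W$ of size at most $3r$. Once $x$ and $x'$ are fixed on $W$, the polynomial $(1-u)X(x)+uX(x')$ is a local modification of $X$ for each $u\in[0,1]$.

Let $N_T$ be the increase in $X$ when all variables in $T$ are set to $1$. Thus
\[
N_T=\sum_{T'\sim T}J_{T,T'},\qquad J_{T,T'}=x_{T'\setminus T}(1-x_{T'\cap T}).
\]
For any function $g$ we have $\E[Xg(X)]=\sum_Tp_T\,\E g(X+N_T)$. Taking $g(X)=X$ shows that $\sum_Tp_T\,\E N_T=\sigma^2$. Taking $g(X)=e^{itX}$ and using Taylor's formula, we obtain
\begin{multline}\label{eq:expand}
\E[(X-\mu)e^{itX}]-it\sigma^2\,\E e^{itX}\\
=it\sum_Tp_T\,\E[(N_T-\E N_T)e^{itX}]-t^2\sum_Tp_T\int_0^1(1-u)\,\E[N_T^2e^{it(X+uN_T)}]\,du.
\end{multline}
The modulus of the left-hand side is $|\psi'(t)+\sigma^2t\psi(t)|$.

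Consider the second sum. Expand $N_T^2$, and in the term $J_{T,T'}J_{T,T''}$ condition on the variables in $T\cup T'\cup T''$. By the observation and~\eqref{eq:count},
\[
|\E[N_T^2e^{it(X+uN_T)}]|\le\Psi\,\E N_T^2\le\Psi\sum_{T'\sim T}p_{T'\setminus T}\sum_{T''\sim T}p_{T''\setminus(T\cup T')}\le C\Psi n_T^2.
\]

For the first sum, fix $T'\sim T$ and write $J=J_{T,T'}$. We may assume that $\E J>0$. Obtain $x'$ from $x$ by resampling the variables in $T'$ from their law conditioned on $J=1$. Then
\begin{align*}
\E[(J-\E J)e^{itX}]&=\E J\cdot\E[e^{itX(x')}-e^{itX(x)}]\\
&=it\,\E J\int_0^1\sum_{T''\sim T'}\E\big[(x'_{T''}-x_{T''})\,e^{it((1-u)X(x)+uX(x'))}\big]\,du.
\end{align*}
Condition on the values of $x$ and $x'$ on $T'\cup T''$. Since $\E|x'_{T''}-x_{T''}|\le p_{T''\setminus T'}$ and $\E J\le p_{T'\setminus T}$, the last expression has modulus at most $C|t|\Psi\,p_{T'\setminus T}\,n_{T'}$. Moreover,
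\[
\sum_T\sum_{T'\sim T}p_T\,p_{T'\setminus T}\,n_{T'}=\sum_{T'}p_{T'}n_{T'}\sum_{T\sim T'}p_{T\setminus T'}\le C\sum_{T'}p_{T'}n_{T'}^2.
\]
By~\eqref{eq:nT}, the right-hand side of~\eqref{eq:expand} therefore has modulus at most $Ct^2\Psi M_3$. As $M_3=\Theta(\sigma^2\Delta)$, the theorem follows.
\end{proof}

\section{The decoupling trick and the height of the peaks}\label{sec:decoupling}

\subsection{Uniform bits}
The next lemma depends only on the terms of top degree. It is the only place where we need $r\ge3$.

\begin{lemma}\label{lem:decouple}
Let $B,D\ge1$, and let $f$ be a real multilinear polynomial of degree at most $r$ in uniform bits $y_v$. Let $U$ be a set of variables such that the monomials of $f$ of degree $r$ supported in $U$ all have coefficient $1$. Suppose that these monomials form a hypergraph with $m$ edges, maximum degree at most $D$, and at most $Bm$ pairs of edges sharing two or more vertices. Then, for $|t|\le\pi$,
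\[
|\E e^{itf}|\le\exp\Big(-c\,\frac m{D^2}\min\big\{(|t|D)^2,(|t|D)^{1/2}\big\}\Big),
\]
where $c>0$ depends only on $r$ and $B$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $r$ and $B$. Assume that $t\ne0$ and put $j=|t|D$. Define $\eta\in(0,1)$ by $\eta^{r-1}=c_0/\max\{1,j\}$, where $c_0=c_0(r)$ is a small constant chosen below. Then
\begin{equation}\label{eq:eta}
\eta^{r-1}D\ge c_0/\pi,\qquad t^2\eta^{r-1}D\le c_0\pi.
\end{equation}

\emph{Choosing the parts.} Independently, place each vertex of $U$ in $V_1$ with probability $1/r$, in each of $V_2,\dots,V_r$ with probability $\eta/r$, and in no part otherwise. An edge is \emph{transversal} if it meets all $r$ parts. This has probability $r!\,\eta^{r-1}/r^r$.

Let $b=4B+1$. At least $m/2$ edges $T$ share two or more vertices with at most $b$ edges, including $T$ itself. Take such a $T$ and condition on a placement of its vertices that makes it transversal. The expected number of transversal edges through $u\in T$ is then at most $b+\eta^{r-1}D$ if $u\in V_1$, and at most $b+\eta^{r-2}D$ otherwise. Put
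\[
D_1=2r(b+\eta^{r-1}D),\qquad D_2=2r(b+\eta^{r-2}D).
\]
Remove from $V_1$ the vertices lying in more than $D_1$ transversal edges, and from the other parts those lying in more than $D_2$. By Markov's inequality, $T$ survives with probability at least $1/2$. So we can fix parts $V_1,\dots,V_r$ with $m'\ge c\eta^{r-1}m$ transversal edges, whose degrees are at most $D_1$ in $V_1$ and at most $D_2$ elsewhere.

\emph{Decoupling.} Let $y'$ be an independent copy of $y$. The Cauchy--Schwarz inequality gives $|\E e^{itf}|^2\le\E e^{it(f-f')}$, where $f'$ is $f$ with $y$ replaced by $y'$ on $V_2$. Repeating this for $V_3,\dots,V_r$, we obtain $|\E e^{itf}|^{2^{r-1}}\le\E e^{itf^*}$, where $f^*$ is the resulting iterated difference.

A monomial contributes to $f^*$ only if it meets each of $V_2,\dots,V_r$. If it also meets $V_1$, then it is a transversal edge. So, up to terms not involving $V_1$, the polynomial $f^*$ equals $\sum_{v\in V_1}\alpha_vy_v$, where
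\[
\alpha_v=\sum_{T\ni v\text{ transversal}}\ \prod_{u\in T\setminus\{v\}}(y_u-y'_u).
\]
Each pair $(y_u,y_u')$ appears in at most $k=\lceil D_2\rceil$ of the $\alpha_v$. Averaging over the bits in $V_1$ and applying Theorem~\ref{thm:finner}, we get
\begin{equation}\label{eq:finner}
|\E e^{itf}|^{2^{r-1}}\le\E\prod_{v\in V_1}|\cos(t\alpha_v/2)|\le\prod_{v\in V_1}\big(\E|\cos(t\alpha_v/2)|^k\big)^{1/k}.
\end{equation}

\emph{Typical values of $\alpha_v$.} Suppose that $v\in V_1$ lies in $m_v\ge1$ transversal edges. We claim that
\begin{equation}\label{eq:alpha}
\PP\big(\sin^2(t\alpha_v/2)\ge ct^2m_v\big)\ge c.
\end{equation}
If $m_v\le4rb$, then $\alpha_v=1$ with probability at least $4^{-rm_v}$. Indeed, it suffices that $(y_u,y_u')$ equals $(1,0)$ on one edge through $v$ and $(0,0)$ at all other vertices involved. This gives~\eqref{eq:alpha}, as $|t|\le\pi$.

If $m_v>4rb$, then $m_v\le D_1$ forces $m_v\le4r\eta^{r-1}D$. Hence $t^2m_v\le4\pi rc_0$ by~\eqref{eq:eta}. The terms of $\alpha_v$ are orthogonal, so $\E\alpha_v^2=2^{1-r}m_v$. If $c_0$ is small enough, then on the event in~\eqref{eq:PZ} we have both $|t\alpha_v|\le\pi$ and $\alpha_v^2\ge2^{-r}m_v$. This proves~\eqref{eq:alpha}.

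\emph{Conclusion.} By~\eqref{eq:alpha}, we have $\E|\cos(t\alpha_v/2)|^k\le\exp(-c\min\{1,kt^2m_v\})$. Since $m_v\le D_1$ and $\sum_vm_v=m'$, the right-hand side of~\eqref{eq:finner} is at most
\[
\exp\big(-cm'\min\{1/(kD_1),t^2\}\big).
\]
By~\eqref{eq:eta}, we have $D_1\le C\eta^{r-1}D$ and $k\le C\eta^{r-2}D$. Therefore
\[
m'\min\{1/(kD_1),t^2\}\ge c\,\frac m{D^2}\min\{\eta^{-(r-2)},\eta^{r-1}j^2\}.
\]
The last minimum is at least $cj^2$ when $j\le1$. When $j\ge1$ it is at least $cj^{(r-2)/(r-1)}\ge cj^{1/2}$.
\end{proof}

\subsection{The random restriction}
Let $\rho_v=2\min\{p_v,1-p_v\}$, so that $\eps p_v\le\rho_v\le2p_v$. Let $R\subseteq V$ contain each $v$ independently with probability $\rho_v$. For $v\in R$, let $x_v=y_v$ be a uniform bit. For $v\notin R$, let $x_v=1$ if $p_v>1/2$, and $x_v=0$ otherwise. Then $x$ has the correct law.

For the rest of this section and the next, fix a local modification $f$ with associated set $W$. Put
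\[
\psi_R(t)=\E[e^{itf}\mid R].
\]
Given $R$, the function $f$ is a multilinear polynomial in the uniform bits indexed by $R\setminus W$. Its monomials of degree $r$ are the edges of $\HH$ inside $R\setminus W$, and they have coefficient $1$.

\begin{lemma}\label{lem:height}
With probability at least $1-e^{-c\mu/\Delta}$, the set $R$ satisfies
\begin{equation}\label{eq:height}
|\psi_R(t)|\le\exp\big(-cK\min\{(|t|\Delta)^2,(|t|\Delta)^{1/2}\}\big)\qquad\text{for all }|t|\le\pi.
\end{equation}
\end{lemma}

\begin{proof}
We look for a set $U\subseteq R\setminus W$ to which Lemma~\ref{lem:decouple} applies. Let $e(U)$ be the number of edges inside $U$. For $i=1,2$, let $P_i(U)$ be the number of pairs of distinct such edges sharing at least $i$ vertices. With $B$ a large constant, define
\[
\Phi(U)=e(U)-\frac{P_1(U)}{B\Delta}-\frac{P_2(U)}B,\qquad Z(R)=\max_{U\subseteq R}\Phi(U)\ge0.
\]
We have $\E e(R)\ge\eps^r\mu$. By~\eqref{eq:count}, \eqref{eq:nT} and~\eqref{eq:var}, we also have $\E P_1(R)\le CM_2\le C\mu\Delta$ and $\E P_2(R)\le C\mu$. So $\E Z\ge\E\Phi(R)\ge\eps^r\mu/2$ if $B$ is large enough.

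Let $U$ attain the maximum for an arbitrary set $R$, and let $v\in U$ have degree $s$ inside $U$. Then
\[
0\le\Phi(U)-\Phi(U\setminus\{v\})\le s-\frac1{B\Delta}\binom s2,
\]
so $s\le D:=2B\Delta+1$. It follows that
\[
0\le Z(R)-Z(R\setminus\{v\})\le\Phi(U)-\Phi(U\setminus\{v\})\le D
\]
for $v\in U$, while $Z(R)=Z(R\setminus\{v\})$ for $v\notin U$. An edge covers exactly $r$ vertices and a pair of edges covers at least $r$. Hence
\[
\sum_{v\in U}\big(\Phi(U)-\Phi(U\setminus\{v\})\big)\le r\Phi(U)=rZ(R).
\]
By Theorem~\ref{thm:MR}, we have $Z(R)\ge\eps^r\mu/4$ with probability at least $1-e^{-c\mu/\Delta}$.

On this event $Z(R\setminus W)\ge Z(R)-3rD\ge c\mu$, because $\mu/\Delta\ge\sqrt\mu$ is large. A maximiser $U$ for $R\setminus W$ then has $e(U)\ge c\mu$, maximum degree at most $D$, and $P_2(U)\le Be(U)$. Lemma~\ref{lem:decouple} gives~\eqref{eq:height}.
\end{proof}

\section{The role of the linear part}\label{sec:linear}

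We now bound the width of the peaks and prove Theorem~\ref{thm:smooth}. Write $\partial_vg$ for the partial derivative of a multilinear polynomial $g$ in the variable indexed by $v$. Again we begin with uniform bits.

\begin{lemma}\label{lem:linear}
Let $g$ be a real multilinear polynomial of degree at most $r$ in uniform bits $y_v$. Let $U$ be a set of variables, and let $t$ and $(a_v)_{v\in U}$ be real numbers. Put
\[
\Lambda=\sum_{v\in U}\sin^2(ta_v/2),\qquad I=\sum_{v\in U}\E(\partial_vg-a_v)^2.
\]
Then $|\E e^{itg}|\le C\big((1+t^2I)/\Lambda\big)^4$.
\end{lemma}

\begin{proof}
We may assume that $\beta:=\Lambda/(1+t^2I)\ge1$. Let $\Lambda_S$ and $I_S$ denote the two sums restricted to $S\subseteq U$. List the vertices with $\Lambda_{\{v\}}>0$ in increasing order of $I_{\{v\}}/\Lambda_{\{v\}}$, and let $S$ be the shortest initial segment with $\Lambda_S\ge\sqrt\beta$. It exists because $\Lambda\ge\beta$. Then $\Lambda_S\le2\sqrt\beta$ and $I_S/\Lambda_S\le I/\Lambda$, so $t^2I_S\le2\beta^{-1/2}$.

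Let $\E_S$ denote the average over the bits in $S$. Put $g_0=g-\sum_{v\in S}a_vy_v$ and $g_1=g_0-\E_Sg_0$. The Poincar\'e inequality on the cube gives $\|g_1\|_2^2\le I_S/4$. Hence, by Theorem~\ref{thm:hyp},
\begin{equation}\label{eq:g1}
\|tg_1\|_{32}\le C\beta^{-1/4}.
\end{equation}

Let $h=\prod_{v\in S}e^{ita_vy_v}$. Up to a constant of modulus $1$, its factor at $v$ is
\[
\cos(ta_v/2)+i\sin(ta_v/2)(2y_v-1).
\]
So the projection $h_{\le s}$ of $h$ onto the polynomials of degree at most $s$ satisfies
\[
\|h_{\le s}\|_2^2\le2^s\prod_{v\in S}\big(\cos^2(ta_v/2)+\tfrac12\sin^2(ta_v/2)\big)\le2^se^{-\Lambda_S/2}.
\]
The polynomial $g_1^j$ has degree at most $rj$. By Taylor's formula, the Cauchy--Schwarz inequality and~\eqref{eq:g1},
\begin{align*}
|\E e^{itg}|\le\E\big|\E_S[he^{itg_1}]\big|
&\le\sum_{j<16}\|h_{\le rj}\|_2\,\|(tg_1)^j\|_2+\E|tg_1|^{16}\\
&\le Ce^{-\sqrt\beta/4}+C\beta^{-4}\le C\beta^{-4}.\qedhere
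\end{align*}
\end{proof}

Next we apply this lemma after the random restriction.

\begin{lemma}\label{lem:theta}
There is a positive function $\theta=\theta(R)$ with $\E\theta^2\le C$ and the following property. For every $R$ and every closed interval $\mathcal J$ of length at most $1/\Delta$, there is a real $t_0$ such that
\begin{equation}\label{eq:width}
|\psi_R(t)|\le C\Big(\frac{\theta\,(1+\mu t^2)}{\sigma^2(t-t_0)^2}\Big)^4\qquad\text{for all }t\in\mathcal J.
\end{equation}
If $0\in\mathcal J$, we may take $t_0=0$.
\end{lemma}

\begin{proof}
For any $R$, the choice $\theta=\sigma^2/\mu$ and $t_0=0$ satisfies~\eqref{eq:width} trivially. This settles the case $M_2<80r\mu$, so assume that $M_2\ge80r\mu$.

Let $L=\{v\notin W:1\le d_v\le2\Delta\}$. The vertices with $d_v>2\Delta$ contribute at most $M_3/(2\Delta)=M_2/2$ to the sum $M_2$. Those with $d_v<1$ contribute at most $2r\mu$. The remaining vertices of $W$ contribute at most $18r\Delta^2\le18r\mu$. Hence $\sum_{v\in L}p_vd_v^2\ge M_2/8$.

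Call $R$ \emph{good} if $\sum_{v\in L\cap R}d_v^2\ge\eps M_2/16$. By Theorem~\ref{thm:MR}, $R$ fails to be good with probability at most $e^{-c\sigma^2/\Delta^2}\le e^{-c\sigma^2/\mu}$. For such $R$ we make the trivial choice above, which contributes $O(1)$ to $\E\theta^2$. For good $R$ we put
\[
\theta=1+I/\mu,\qquad I=\sum_{v\in L\cap R}\E\big[(\partial_vf-d_v)^2\mid R\big].
\]

\emph{Proof of~\eqref{eq:width} for good $R$.} Let $\Lambda(t)=\sum_{v\in L\cap R}\sin^2(td_v/2)$, and let $t_0$ minimise $\Lambda$ on $\mathcal J$. If $0\in\mathcal J$, we take $t_0=0$. For $t\in\mathcal J$ and $v\in L$ we have $|t-t_0|d_v\le2$. Using $|\sin(a-b)|\le|\sin a|+|\sin b|$, we obtain
\[
c\sigma|t-t_0|\le\sqrt{\Lambda(t-t_0)}\le\sqrt{\Lambda(t)}+\sqrt{\Lambda(t_0)}\le2\sqrt{\Lambda(t)}.
\]
Since $1+t^2I\le\theta(1+\mu t^2)$, Lemma~\ref{lem:linear} with $U=L\cap R$ and $a_v=d_v$ gives~\eqref{eq:width}.

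\emph{The second moment of $I$.} We claim that for $v\in L$,
\begin{equation}\label{eq:fourth}
\E(\partial_vf-d_v)^4\le Cd_v^2,
\end{equation}
and that this remains true after fixing the value of any one variable $x_u$. In both cases $\partial_vf=\sum_{T\ni v}c_T'\,x_{T\setminus A}$ for a set $A\ni v$ of bounded size. Here $c_T'\in[0,1]$, and $c'_T=1$ if $T\cap A=\{v\}$. By~\eqref{eq:count}, the mean of this sum is $d_v+O(1)$.

Expand its fourth central moment as a sum over quadruples of edges $T_1,\dots,T_4$ through $v$. A quadruple contributes only if each set $T_i\setminus A$ meets another one, and then it contributes at most $16p_{(T_1\cup\dots\cup T_4)\setminus A}$. Such a quadruple can be ordered so that all but at most two of the sets $T_i\setminus A$ meet an earlier one. Now sum over the edges one at a time, using~\eqref{eq:count}. An edge whose set meets an earlier one gives a factor $O(1)$, and any other edge gives a factor at most $d_v+O(1)$. As $d_v\ge1$, this proves~\eqref{eq:fourth}.

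Recall that $\partial_vf$ does not depend on $x_v$. We apply Jensen's inequality to $I^2$ and expand the square. In the term indexed by $u\ne v$ we condition on $u,v\in R$ and on $x_u,x_v$, and then use the Cauchy--Schwarz inequality and~\eqref{eq:fourth}. This yields
\[
\E I^2\le C\Big(\sum_{v\in L}p_vd_v\Big)^2+C\sum_{v\in L}p_vd_v^2\le C\mu^2+C\mu\Delta\le C\mu^2.
\]
Therefore $\E\theta^2\le C$.
\end{proof}

It remains to put the two estimates together.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We have $|\psi_f(t)|\le\E|\psi_R(t)|$, and by symmetry we may take $t\ge0$. Since $\mu/\Delta\ge\max\{K,\sqrt\mu\}$ and $\sigma\le C\mu$, the probability that~\eqref{eq:height} fails is at most $C\sigma^{-4}e^{-cK}$. This is admissible in all three assertions. So we only consider sets $R$ satisfying~\eqref{eq:height}. The pointwise bound in (2) is then immediate.

For $0<t\le1/\Delta$, the geometric mean of~\eqref{eq:height} and~\eqref{eq:width} gives
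\[
|\psi_R(t)|\le C\,\frac{\theta^2(1+\mu t^2)^2}{(\sigma t)^4}\,e^{-c\mu t^2}\le\frac{C\theta^2}{(\sigma t)^4}.
\]
Taking expectations, and recalling that $|\psi_f|\le1$, we obtain (1).

For an integer $j\ge1$, let $\mathcal J_j=[j/\Delta,(j+1)/\Delta]\cap[0,\pi]$. On this interval $1+\mu t^2\le5j^2K$. So there is a $t_0$, depending on $R$ and $j$, such that
\[
|\psi_R(t)|\le Ce^{-cK\sqrt j}\min\Big\{1,\Big(\frac{\theta j^2K}{\sigma^2(t-t_0)^2}\Big)^2\Big\}\qquad(t\in\mathcal J_j).
\]
Integrating over $t$ and summing over $j$, we get
\[
\int_{1/\Delta}^\pi|\psi_R(t)|\,dt\le\frac{C\sqrt{\theta K}}\sigma\sum_{j\ge1}j\,e^{-cK\sqrt j}\le\frac{C\sqrt\theta}\sigma\,e^{-cK},
\]
because $K\ge1$. Taking expectations completes the proof of (2).
\end{proof}

\section{The lower bounds}\label{sec:sharp}

If $\sigma\ge1$, then~\eqref{eq:poisson} gives
\begin{equation}\label{eq:lower}
\Err_1\ge|\psi(t)|-e^{-\sigma^2t^2/2}-Ce^{-\sigma^2}\qquad(|t|\le\pi).
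\end{equation}
Moreover, if $\sigma\to\infty$ and $\Err_\infty\to0$, then $\Err_1\to0$. To see this, sum over $|k-\mu|\le A\sigma$ for a large fixed $A$, and use Chebyshev's inequality for the other $k$. So, to disprove the local theorem, it suffices to find $t\le\pi$ with $\sigma t\to\infty$ at which $|\psi(t)|$ stays bounded away from zero.

\begin{proof}[Proof of Proposition~\ref{prop:books}]
Let $d=np^2$. The $m$ disjoint edges have $d_e=d$, and all other edges of $\Gamma$ have $d_e=p^2$. So $\mu=mpd$, $\sigma^2=\Theta(mpd^2)$ and $\Delta=\Theta(d)$. Hence $K=\mu/\Delta^2=\Theta(mp/d)=\Theta(m/(np))$.

The variable $X$ is a sum of $m$ independent copies of $xB$, where $x$ is Bernoulli with mean $p$, and $B\sim\mathrm{Bin}(n,p^2)$ is independent of $x$. At $t=2\pi/d$ we have
\[
\E e^{itB}=\big(1+p^2(e^{it}-1)\big)^n=\exp\big(itd+O(t^2d)\big)=1+O(1/d).
\]
Thus $|\psi(t)|=|1+O(p/d)|^m\ge e^{-CK}$, whereas $\sigma^2t^2=\Theta(Kd)$. For large $d$, inequality~\eqref{eq:lower} gives $\Err_1\ge e^{-CK}$ with a larger $C$.

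If $d\to\infty$ and $K=\Theta(1)$, then the local theorem fails by the remark above. The central limit theorem holds, because the Lyapunov ratio of this sum is $O((mp)^{-1/2})$ and $mp\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Here $\Delta=1+d$. If $\mu/d^2\to\infty$, then Theorem~\ref{thm:hyper} gives the local theorem. Otherwise we pass to a subsequence along which $\mu=O(d^2)$, so that $d\to\infty$. Constants may now depend on this bound. For any vertex $v$,
\[
(r-1)d=\sum_{u\ne v}p_ud_{\{u,v\}}\le\ell\sum_up_u=\ell r\mu/d.
\]
So $\mu\ge cd^2$ and $\sigma^2\ge cd^3$. Take $t=2\pi/d$, so that $\sigma t\to\infty$. By~\eqref{eq:decomp}, we have $|\psi(t)|=|\E e^{2\pi iY/d}|$. We show that this is bounded away from zero by comparing $Y$ with a Gaussian quadratic form.

Let $(\gamma_v)_{v\in V}$ be independent centred normal variables with $\Var\gamma_v=\Var\xi_v$. Put
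\[
Y'=\sum_{\{u,v\}}d_{\{u,v\}}\gamma_u\gamma_v+\gamma,
\]
where $\gamma$ is an independent centred normal variable chosen so that $\Var Y'=\Var Y=O(d^2)$. After diagonalising, $Y'/d$ is a normal variable plus an independent sum $\sum_i\lambda_i(\zeta_i^2-1)$, where the $\zeta_i$ are independent standard normals. Since $|\E e^{2\pi i\lambda\zeta_1^2}|=(1+16\pi^2\lambda^2)^{-1/4}\ge e^{-4\pi^2\lambda^2}$, we get
\[
|\E e^{2\pi iY'/d}|\ge\exp(-2\pi^2\Var Y'/d^2)\ge c.
\]
The variables $Y'/d$ have uniformly exponential tails, so their subsequential limits are determined by their moments. By the method of moments, it suffices to show that, for each fixed $j\ge3$, the $j$th cumulants of $Y$ and $Y'$ differ by $O_j(d^{j-1})$.

The $j$th cumulant of $Y$ is
\[
\sum_{S_1,\dots,S_j}d_{S_1}\cdots d_{S_j}\,\kappa(\xi_{S_1},\dots,\xi_{S_j}),
\]
where all $|S_i|\ge2$ and $\kappa$ is the joint cumulant. A term vanishes unless the sets form a connected family that covers every vertex of its union at least twice. In that case $\kappa=O_j(p_{S_1\cup\dots\cup S_j})$. The same statements hold for $Y'$, where all the sets are pairs. If the sets are the edges of a cycle of length $j$, then $\kappa=\prod_v\Var\xi_v$ in both expansions, the product being over the cycle. It remains to bound the contribution of the other families.

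Order such a family so that each set after the first meets the union of the earlier ones. Call a set \emph{closing} if it meets that union in at least two vertices. We claim that some such order has two closing sets. The last set is always closing. The bipartite incidence graph between indices and vertices has minimum degree at least two, so we may take a shortest cycle in it. Suppose that this cycle passes through all $j\ge3$ indices. A chord or a further vertex would give a shorter cycle, so the family would be a cycle of pairs, which we have excluded. Hence the shortest cycle misses an index. Listing its sets first, in cyclic order, gives a closing set before the last one. This proves the claim.

Now sum over the sets one at a time in such an order. The first set gives a factor $\sum_Sd_Sp_S=O(d^2)$. A later set that meets the earlier union in $A$ gives a factor at most $\sum_{S\supseteq A}d_Sp_{S\setminus A}\le2^rd_A$. This is $O(d)$ in general, and $O(1)$ for a closing set. There are $O_j(1)$ choices for the order and for the sets $A$. So the total is $O_j(d^2\cdot d^{j-3})=O_j(d^{j-1})$, as required.
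\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AP}]
The hypergraph of $r$-element progressions is invariant under translations, so all $d_v$ are equal. For large $n$, each pair of elements lies in at least one and at most $r^2$ of its edges. Thus~\eqref{eq:hyp} holds with $\ell=r^2$, and we have $\mu=\Theta(n^2p^r)\to\infty$ and $d=\Theta(np^{r-1})$. Since $\mu/d^2=\Theta(p^{2-r})$, the corollary follows from Theorem~\ref{thm:regular}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
P.~Ara\'ujo and L.~Mattos.
Local central limit theorem for triangle counts in sparse random graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 180(2):459--475, 2026.

\bibitem{BKR}
A.~D. Barbour, M.~Karo\'nski, and A.~Ruci\'nski.
A central limit theorem for decomposable random variables with applications to random graphs.
\emph{J. Combin. Theory Ser. B}, 47(2):125--145, 1989.

\bibitem{B1}
R.~Berkowitz.
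A quantitative local limit theorem for triangles in random graphs.
arXiv:1610.01281, 2016.

\bibitem{B2}
R.~Berkowitz.
A local limit theorem for cliques in $G(n,p)$.
arXiv:1811.03527, 2018.

\bibitem{BSS}
R.~Berkowitz, A.~Sah, and M.~Sawhney.
Number of arithmetic progressions in dense random subsets of $\mathbb Z/n\mathbb Z$.
\emph{Israel J. Math.}, 244:589--620, 2021.

\bibitem{CHZ}
A.~Cohen Antonir, I.~Hoshen, and M.~Zhukovskii.
A local central limit theorem for clique counts in sparse random graphs.
arXiv:2608.16882, 2026.

\bibitem{Fin}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.}, 20(4):1893--1901, 1992.

\bibitem{GK}
J.~Gilmer and S.~Kopparty.
A local central limit theorem for triangles in a random graph.
\emph{Random Structures Algorithms}, 48(4):732--750, 2016.

\bibitem{Hal}
G.~Hal\'asz.
Estimates for the concentration function of combinatorial number theory and probability.
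\emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{MR}
C.~McDiarmid and B.~Reed.
Concentration for self-bounding functions and an inequality of Talagrand.
\emph{Random Structures Algorithms}, 29(4):549--557, 2006.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Rol}
A.~R\"ollin.
Symmetric and centered binomial approximation of sums of locally dependent random variables.
\emph{Electron. J. Probab.}, 13:756--776, 2008.

\bibitem{RR}
A.~R\"ollin and N.~Ross.
Local limit theorems via Landau--Kolmogorov inequalities.
\emph{Bernoulli}, 21(2):851--880, 2015.

\bibitem{Ruc}
A.~Ruci\'nski.
When are small subgraphs of a random graph normally distributed?
\emph{Probab. Theory Related Fields}, 78(1):1--10, 1988.

\bibitem{SS}
A.~Sah and M.~Sawhney.
Local limit theorems for subgraph counts.
\emph{J. Lond. Math. Soc.}, 105(2):950--1011, 2022.

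\bibitem{Tik}
A.~N. Tikhomirov.
On the convergence rate in the central limit theorem for weakly dependent random variables.
\emph{Theory Probab. Appl.}, 25(4):790--809, 1980.

\end{thebibliography}

\end{document}
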